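\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Scattering for Dirac Hartree-type equations]{A short proof of small data
scattering for Dirac Hartree-type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the small data scattering theorem of Yang and Tesfahun
for the Dirac equation with a Hartree-type nonlinearity in three dimensions.
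The null form of the equation is the Jacobian that arises in the bilinear $L^2$
estimate. Together with the usual Strichartz estimates, this closes the iteration
in a space of bounded $q$-variation with $q<2$. No angular or modulation
decomposition is used, and all masses and signs are treated at once. We also
determine the homogeneous Sobolev spaces in which the massless statement is true.
\end{abstract}
\subjclass[2020]{35Q41, 35Q55}
\maketitle

\section{Introduction}
This paper concerns the Cauchy problem
\begin{equation}\label{eq}
(-i\partial_t+H)\psi=(V*\la\psi,\beta\psi\ra)\beta\psi,\qquad \psi(0)=\psi_0,
\end{equation}
for $\psi:\R^{1+3}\to\C^4$. Here $H=\alpha\cdot D+m\beta$, $D=-i\nabla$, $m\ge0$,
and $\la\cdot,\cdot\ra$ is the inner product of $\C^4$. The Dirac matrices
$\alpha_1,\alpha_2,\alpha_3$ and $\beta=\operatorname{diag}(1,1,-1,-1)$ are
Hermitian, square to the identity and anticommute. The coupling constant is
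absorbed into $V$, which belongs to the following class from \cite{Y}.

\begin{dfn}
A potential $V$ is of class $\gamma\in[0,2]$ if $\widehat V$ is a locally
integrable function, is $C^4$ away from the origin, and satisfies, for $0\le j\le4$,
\[
|\nabla^j\widehat V(\xi)|\ls|\xi|^{-\gamma-j}\quad(|\xi|\le1),\qquad
|\nabla^j\widehat V(\xi)|\ls|\xi|^{-2-j}\quad(|\xi|>1).
\]
\end{dfn}

The examples are the Yukawa potential ($\gamma=0$) and the Coulomb potential
($\gamma=2$). They arise from the Dirac--Klein--Gordon system when the scalar
field is a standing wave. For $m=0$ and the Coulomb potential, the scaling of
\eqref{eq} preserves the $L^2$ norm, so $s>0$ is the subcritical range.

For the Yukawa potential and $m>0$, scattering for small data in $H^s$,
$s>\frac12$, follows from the work of Herr and Tesfahun \cite{HT}. The range $s>0$
was reached independently by Yang \cite{Y}, for the class above, and by Tesfahun
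\cite{T}, for the Yukawa potential. Both use the null structure found in
\cite{DFS,BH} and the duality theory of the spaces $U^2$ and $V^2$. The proof in
\cite{Y} relies on angular decompositions, Strichartz estimates localized to
cubes, separate bilinear estimates for the two relative signs, and nine frequency
cases. The proof in \cite{T} relies on explicit convolution formulas on
hyperboloids, modulation estimates and logarithmic interpolation. For $s=0$ with
angular regularity, see \cite{CHL}.

Put $U(t)=e^{-itH}$ and $B(u,v)=\la u,\beta v\ra$. The integral form of
\eqref{eq} is
\begin{equation}\label{duhamel}
\begin{gathered}
\psi=U(t)\psi_0+\cN(\psi,\psi,\psi),\\
\cN(u,v,z)(t)=i\int_0^tU(t-\tau)\big[(V*B(u,v))\beta z\big](\tau)\,d\tau .
\end{gathered}
\end{equation}

\begin{thm}[Scattering]\label{main}
Let $s>0$ and let $V$ be of class $\gamma$, where $0\le\gamma<1$ if $m>0$ and
$0\le\gamma<2$ if $m=0$. Let $\cH=H^s(\R^3)$. If $m=0$ and
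$s\le1-\frac\gamma2$, one may also take $\cH=\dot H^s(\R^3)$. There is
$\delta>0$ such that, whenever $\|\psi_0\|_{\cH}\le\delta$, equation \eqref{eq}
has a solution $\psi\in C(\R;\cH)$, and there are $\psi^\pm\in\cH$ with
\[
\|\psi(t)-U(t)\psi^\pm\|_{\cH}\to0\qquad\text{as }t\to\pm\infty .
\]
\end{thm}

Our proof rests on three observations. First, apart from a harmless mass term, the
symbol of $B$ is bounded by the difference of the two group velocities. This
difference is also the Jacobian in the bilinear $L^2$ estimate, so a change of
variables in one coordinate proves that estimate for all signs and angles.
Second, interpolation with the Strichartz estimates puts the potential
$V*B(\psi,\psi)$ in spaces $L^q_tL^{q'}_x$ with $q<2$. The $q$-variation of the
Duhamel term is then estimated by testing against one free wave on each time
interval, and free estimates pass to functions of bounded $q$-variation without
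loss. Third, when frequencies are measured by $(|\xi|(m+|\xi|))^{1/2}$, the
bilinear bounds take the same form for every mass and every frequency interaction.
The summation reduces to Schur's test. Beyond textbook inequalities, we use only
the standard linear estimates for the wave and Klein--Gordon equations.

In \cite[Theorem 1.2]{Y} the massless case is stated in $\dot H^s$ for every
$s>0$. The estimates there are carried out for
$s<\min(\frac12,1-\frac\gamma2)$, and in homogeneous spaces the statement does
not extend to all larger $s$.

\begin{thm}\label{ill}
Let $m=0$, $0\le\gamma<2$ and $1-\frac\gamma2<s<\frac32$. There is a real radial
potential of class $\gamma$ for which the data admitting a bounded solution
$\psi\in C([0,\infty);\dot H^s)$ form a meagre subset of $\dot H^s$. In
particular, there are arbitrarily small data with no global scattering solution.
\end{thm}

For $s\ge\frac32$ the space $\dot H^s$ consists of classes modulo polynomials, on
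which the nonlinearity is not defined. Thus Theorem \ref{main} contains the
statement of \cite{Y} for every $(m,\gamma,s)$ for which it is true, and provides
$H^s$ as a replacement in the other cases.

Sections \ref{s:null}--\ref{s:main} prove Theorem \ref{main}, except in the single
case $m=\gamma=0$, $\cH=\dot H^1$. That case lies outside the arguments of
\cite{Y,T} and has the scaling of the critical cubic Dirac problem solved in
\cite{BC,CH}. It is proved in the Appendix, on which nothing else depends.

\begin{rmk}
The $L^2$ bound of Corollary \ref{L2} is not new: at frequencies above the mass it
is contained in \cite{Y,T}. The Cauchy--Schwarz argument behind it goes back to
Klainerman and Machedon \cite{KM}, and cubes and a coordinatewise change of
variables are used in \cite{Y} for transversal waves. For a physical space
approach, see \cite{L}. Lemma \ref{step} is the standard decomposition of
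\cite{KoT,HHK}. Adapted spaces with exponent below $2$, bilinear estimates with
time exponent below $2$, and weights adapted to the mass were used by Candy and
Herr \cite{CH} for the cubic Dirac equation, in combination with the bilinear
restriction theory of \cite{C}. That theory is not needed here.
\end{rmk}

\subsection{Notation}
By rescaling we assume $m\in\{0,1\}$. Let $P_k$, $k\in\Z$, be the homogeneous
Littlewood--Paley projections, with radial symbols supported in
$\{2^{k-1}\le|\xi|\le2^{k+1}\}$. Let $L^2_k$ be the space of $L^2$ functions with
Fourier support in this annulus, and put $\widetilde P_k=P_{k-1}+P_k+P_{k+1}$.
If $f\in L^2_{k_1}$ and $g\in L^2_{k_2}$, then $P_k(fg)=0$ unless the two largest
of $k,k_1,k_2$ differ by at most $3$. We write $L^pL^r=L^p_t(\R;L^r_x(\R^3))$,
$\|f\|=\|f\|_{L^2(\R^3)}$ and $Uf=U(t)f$. Finally,
\[
w_k=\big(2^k(m+2^k)\big)^{1/2},\qquad \omega_{kl}=\min(w_k/w_l,\,w_l/w_k).
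\]
Since $\omega_{kl}\le2^{-|k-l|/2}$, the matrix $(\omega_{kl}^b)$ is bounded on
$\ell^2(\Z)$ for each $b>0$. We refer to this as Schur's test.

\section{Null structure}\label{s:null}
Let $E(\xi)=(m^2+|\xi|^2)^{1/2}$ and $\Pi_\pm=\frac12(1\pm H/E(D))$. On the range
of $\Pi_\theta$ we have $H=\theta E(D)$. Inserting
$1=\alpha\cdot DH^{-1}+m\beta H^{-1}$ in each argument of $B$ in turn gives
\begin{equation}\label{split}
2B(u,v)=Q(u,v)+m\la H^{-1}u,v\ra+m\la u,H^{-1}v\ra,
\end{equation}
where $Q(u,v)=B(\alpha\cdot DH^{-1}u,v)+B(u,\alpha\cdot DH^{-1}v)$. For signs
$\theta,\theta'$ put
\[
\Phi(\xi,\eta)=\theta E(\xi+\eta)-\theta'E(\eta),\qquad
\nabla_\eta\Phi=\theta\frac{\xi+\eta}{E(\xi+\eta)}-\theta'\frac{\eta}{E(\eta)} .
\]
If $f=\Pi_\theta f$ and $g=\Pi_{\theta'}g$, the relation
$\beta\alpha_j=-\alpha_j\beta$ gives
\begin{equation}\label{symbol}
\mathcal F_xQ(Uf,Ug)(t,\xi)=c\int e^{-it\Phi}
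\big\la\widehat f(\xi+\eta),(\alpha\cdot\nabla_\eta\Phi)\beta\,\widehat g(\eta)\big\ra\,d\eta .
\end{equation}
So the symbol of $Q$ has norm $|\nabla_\eta\Phi|$. The next lemma uses this factor
as a Jacobian.

\begin{lem}\label{jac}
For every $\xi$, every axis-parallel cube $\mathcal C$ of side $R$ and every Borel
function $G\ge0$,
\[
\int_{\mathcal C}G(\Phi(\xi,\eta))\,|\nabla_\eta\Phi|\,d\eta\le6R^2\int_\R G(\tau)\,d\tau .
\]
\end{lem}
\begin{proof}
On almost every line parallel to the $j$-th axis,
\[
\partial_{\eta_j}\Phi=S\big(\theta(\xi_j+\eta_j)/a\big)-S\big(\theta'\eta_j/b\big),
\qquad S(y)=y/\sqrt{1+y^2},
\]
with constants $a,b>0$. As $S$ is increasing, this has the sign of an affine
function of $\eta_j$. Hence $\Phi$ is monotone on each of two half-lines, and
$\int G(\Phi)|\partial_{\eta_j}\Phi|\,d\eta_j\le2\int G$. Integrate in the other
two variables and sum over $j$.
\end{proof}

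\section{Linear and bilinear estimates}
\subsection{Free solutions}
We recall the Strichartz estimates. Let $f\in L^2_k$ and $2<p\le\infty$. If $m=0$
and $\frac1p+\frac1r=\frac12$, then $\|Uf\|_{L^pL^r}\ls2^{2k/p}\|f\|$; see
\cite{KT}. If $m=1$ and either $\frac1p+\frac1r=\frac12$ or
$\frac2p+\frac3r=\frac32$, then
\begin{equation}\label{KG}
\|Uf\|_{L^pL^r}\ls(1+2^k)^{\frac1p-\frac1r+\frac12}\|f\|;
\end{equation}
see \cite{MNO}. For both masses it follows that
\begin{equation}\label{str}
\|Uf\|_{L^{2/a}L^{2/(1-a)}}\ls w_k^a\|f\|,\qquad 0\le a<1 .
\end{equation}
When $m=1$ and $k<0$, this comes from \eqref{KG} in $L^{2/a}L^{6/(3-2a)}$ and
Bernstein's inequality, which gives the factor $2^{ka/2}\sim w_k^a$.

\begin{lem}\label{nullest}
If one of $f$, $g$, $F$ has spatial frequencies in $\{|\xi|\le R\}$, then
\[
\Big|\iint Q(Uf,Ug)\,F\,dx\,dt\Big|\ls R\,\|f\|\,\|g\|\,\|F\|_{L^2L^2}.
\]
\end{lem}
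\begin{proof}
We may assume $f=\Pi_\theta f$ and $g=\Pi_{\theta'}g$. We may also assume that
$\widehat f$ or $\widehat g$ is supported in a cube of side $2R$. Indeed, if it is
$F$ that is localized, split $\widehat f$ and $\widehat g$ into such cubes. Only
neighbouring cubes interact, and we sum by Cauchy--Schwarz.

For each $\xi$, the variable $\eta$ in \eqref{symbol} now ranges over a cube
$\mathcal C_\xi$ of side $2R$. Let $\widetilde F$ be the space-time Fourier
transform of $F$. By \eqref{symbol} and Cauchy--Schwarz in $(\xi,\eta)$, the
integral is bounded by a constant times
\begin{equation}\label{CS}
\|f\|\,\|g\|\Big(\int_{\R^3}\int_{\mathcal C_\xi}
|\widetilde F(\Phi,-\xi)|^2\,|\nabla_\eta\Phi|^2\,d\eta\,d\xi\Big)^{1/2}.
\end{equation}
Bound one factor $|\nabla_\eta\Phi|$ by $2$ and apply Lemma \ref{jac}.
\end{proof}

\begin{cor}\label{L2}
If $f\in L^2_{k_1}$, $g\in L^2_{k_2}$ and $k\le\min(k_1,k_2)$, then
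\begin{equation}\label{bil}
\|P_kB(Uf,Ug)\|_{L^2L^2}\ls w_k\|f\|\,\|g\| .
\end{equation}
\end{cor}
\begin{proof}
We may assume $|k_1-k_2|\le3$. By Lemma \ref{nullest}, the term $Q$ in
\eqref{split} contributes $2^k\le w_k$. If $m=1$, Bernstein's inequality and
\eqref{KG} give
\begin{align*}
\|P_k\la H^{-1}Uf,Ug\ra\|_{L^2L^2}
&\ls2^{k/2}\|UH^{-1}f\|_{L^4L^3}\|Ug\|_{L^4L^3}\\
&\ls2^{k/2}(1+2^{k_1})^{-1+\frac56}\|f\|\,\|g\|,
\end{align*}
and $2^{k/2}\le w_k$. The last term of \eqref{split} is symmetric to this one.
\end{proof}

\subsection{Transference}
For $1<q<2$, let $V^q_k$ be the Banach space of continuous $u:\R\to L^2_k$ whose
profile $y(t)=U(-t)u(t)$ satisfies
\[
\|u\|_{V^q}:=\sup_t\|y(t)\|+\sup_{t_0<\dots<t_n}
\Big(\sum_i\|y(t_i)-y(t_{i-1})\|^q\Big)^{1/q}<\infty .
\]
Such a profile has limits at $\pm\infty$. A \emph{$K$-step wave} is a function
equal to $Uf_i$ on $I_i$, where $\|f_i\|\le1$ and $I_1,\dots,I_K$ are intervals
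partitioning $\R$.

\begin{lem}\label{step}
If $u\in V^q_k$ and $\|u\|_{V^q}\le1$, then $u=3\sum_{n\ge1}2^{-n}u^{(n)}$, where
$u^{(n)}$ is an $O(2^{nq})$-step wave with values in $L^2_k$. Consequently,
\eqref{str} and \eqref{bil} hold with $Uf,Ug$ replaced by functions $u,v$ in the
corresponding spaces $V^q$, and $\|f\|,\|g\|$ by $\|u\|_{V^q},\|v\|_{V^q}$.
\end{lem}
\begin{proof}
Fix $n\ge1$. Let $t_0=-\infty$, and let $t_{i+1}$ be the first time after $t_i$ at
which $\|y(t)-y(t_i)\|=2^{-n}$. There are at most $2^{nq}$ such times. Let
$y_n=y(t_i)$ from $t_i$ until the next one, and let $y_0=0$. Then
$\|y(t)-y_n(t)\|\le2^{-n}$ for all $t$ and $n\ge0$. So $y_n-y_{n-1}$ has
$O(2^{nq})$ steps, each of norm at most $3\cdot2^{-n}$, which gives the expansion.

Apply the free estimates on each step. For a $K$-step wave, \eqref{str} loses a
factor $K^{a/2}\le K^{1/2}$. For a $K$-step and a $K'$-step wave, \eqref{bil}
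loses $(K+K')^{1/2}\ls(KK')^{1/2}$. These losses are summable, since
$\sum_n2^{-n}2^{nq/2}<\infty$.
\end{proof}

\begin{pro}\label{key}
Let $0<\eps<\frac13$ and $\frac2q=1+\eps$, so that $\frac2{q'}=1-\eps$. If
$u\in V^q_{k_1}$ and $v\in V^q_{k_2}$ have norm at most $1$, then
\begin{align}
\|P_kB(u,v)\|_{L^{q'}L^q}&\ls w_{\min(k,k_1,k_2)}^{1-\eps},\label{A}\\
\|P_kB(u,v)\|_{L^qL^{q'}}&\ls w_{\min(k,k_1,k_2)}^{1-2\eps}\,
w_{\max(k_1,k_2)}^{3\eps}.\label{B}
\end{align}
\end{pro}
\begin{proof}
Assume $k_1\le k_2$. H\"older's inequality, \eqref{str} and Lemma \ref{step} give
\begin{equation}\label{holder}
\|B(u,v)\|_{L^pL^{p'}}\ls w_{k_1}^aw_{k_2}^b,\qquad
0\le a,b<1,\quad \tfrac2p=a+b .
\end{equation}
If $k_1\le k$, take $(a,b)=(1-\eps,0)$ for \eqref{A} and $(a,b)=(1-2\eps,3\eps)$
for \eqref{B}. If $k<k_1$, we also have $\|P_kB(u,v)\|_{L^2L^2}\ls w_k$, and we
interpolate this with \eqref{holder}. For \eqref{A} use $a=b=0$ with weight
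$\eps$. For \eqref{B} use $a=b=\frac34$ with weight $2\eps$.
\end{proof}

\section{Proof of the main result}\label{s:main}
If $\cH=\dot H^s$, put $\sigma=s$. If $\cH=H^s$, choose $0<\sigma<s$ with
$\sigma<1-\gamma$ when $m=1$ and $\sigma<1-\frac\gamma2$ when $m=0$. The case
$\sigma=1$ is left to the Appendix, so $0<\sigma<1$. Fix $\eps>0$ and $q$ with
\[
3\eps<\sigma<1-2\eps,\qquad \tfrac2q=1+\eps .
\]
By the choice of $\sigma$, we have
$|\nabla^j\widehat V(\xi)|\ls w_k^{2\sigma-2}2^{-jk}$ for $|\xi|\sim2^k$ and
$j\le4$. Integration by parts gives
$|P_kV(x)|\ls w_k^{2\sigma-2}2^{3k}(1+2^k|x|)^{-4}$. Hence
\begin{equation}\label{V}
\|P_kV\|_{L^1}\ls w_k^{2\sigma-2},\qquad |V(x)|\ls|x|^{-1-2\sigma}.
\end{equation}
By the second bound and the Sobolev and Hardy--Littlewood--Sobolev inequalities,
$V*B(f,g)\in L^3$ for $f,g\in\dot H^\sigma$, and the nonlinearity is bounded from
$(\dot H^\sigma)^3$ to $\dot H^{\sigma-1}$. This gives a meaning to
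\eqref{duhamel} and justifies the dyadic expansions below.

For $r\ge0$ set
\[
\|u\|_{X^r}=\Big(\sum_{k\in\Z}w_k^{2r}\|P_ku\|_{V^q}^2\Big)^{1/2}.
\]
We work in the Banach space $Z=X^0\cap X^s$ if $\cH=H^s$, and $Z=X^s$ if
$\cH=\dot H^s$. In both cases $Z\subset X^\sigma\subset L^\infty\dot H^\sigma$ and
$\|U\psi_0\|_Z\sim\|\psi_0\|_{\cH}$. We claim that
\begin{equation}\label{tri}
\|\cN(u,v,z)\|_Z\ls\|u\|_Z\|v\|_Z\|z\|_Z .
\end{equation}

Assume this for now. Since $\cN$ is trilinear over $\R$, the right side of
\eqref{duhamel} is a contraction on a ball of radius $C\delta$ in $Z$ when
$\delta$ is small. Let $\psi$ be its fixed point. Each $U(-t)P_k\psi(t)$ extends
continuously to $[-\infty,\infty]$, and
$\sum_k\sup_t\|P_k\psi(t)\|_{\cH}^2<\infty$. So $U(-t)\psi(t)$ extends to a
continuous function $[-\infty,\infty]\to\cH$. This is Theorem \ref{main}.

\subsection{Proof of \eqref{tri}}
Write $\phi=V*B(u,v)$, $u_l=P_lu$, and similarly $v_l,z_l$. Put
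\[
a_k=w_k^{1-\eps}\|P_k\phi\|_{L^qL^{q'}} .
\]

\medskip
\emph{(1) The potential.} We show that for every $r\ge\sigma$
\begin{equation}\label{pot}
\sum_kw_k^{r-\sigma}a_k\ls\|u\|_{X^\sigma}\|v\|_{X^r}+\|u\|_{X^r}\|v\|_{X^\sigma}.
\end{equation}
The term $P_kB(u_{k_1},v_{k_2})$ vanishes unless $\max(k_1,k_2)\ge k-3$. Therefore
\eqref{V} and \eqref{B} give
\[
a_k\ls w_k^{2\sigma}\big(L_k(u)T_k(v)+T_k(u)L_k(v)\big),
\]
where
\[
L_k(u)=\sum_l\min\Big(1,\frac{w_l}{w_k}\Big)^{1-2\eps}\|u_l\|_{V^q},\qquad
T_k(u)=\sum_{l\ge k-3}\Big(\frac{w_l}{w_k}\Big)^{3\eps}\|u_l\|_{V^q}.
\]
Since $0<\sigma<1-2\eps$ and $r>3\eps$, Schur's test yields
\[
\|w_k^\sigma L_k(u)\|_{\ell^2}\ls\|u\|_{X^\sigma},\qquad
\|w_k^rT_k(u)\|_{\ell^2}\ls\|u\|_{X^r}.
\]
Now \eqref{pot} follows by Cauchy--Schwarz.

\medskip
\emph{(2) The Duhamel term.} Let $I$ be an interval. Testing against $g$ with
$\|g\|=1$ and using \eqref{A}, we find
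\begin{align*}
\Big\|\int_IU(-t)P_j\big[(P_k\phi)\beta z_l\big]dt\Big\|
&=\sup_g\Big|\int_I\int P_k\phi\cdot\widetilde P_kB(z_l,UP_jg)\,dx\,dt\Big|\\
&\ls\|P_k\phi\|_{L^q(I;L^{q'})}\,w_{\min(j,k,l)}^{1-\eps}\|z_l\|_{V^q}.
\end{align*}
The $q$-th power of the right side is additive in $I$. Thus this piece of
$P_j\cN(u,v,z)$ lies in $V^q_j$, with norm
$\ls a_k(w_{\min(j,k,l)}/w_k)^{1-\eps}\|z_l\|_{V^q}$.

The piece vanishes unless the two largest of $j,k,l$ differ by at most $3$. In
that case $|j-l|\le3$ or $|k-\max(j,l)|\le3$. Either way,
\[
w_{\min(j,k,l)}/w_k\ls\omega_{jl},\qquad
w_j^s\ls\omega_{jl}^{-\sigma}\big(w_l^s+w_k^{s-\sigma}w_l^\sigma\big),
\]
where the second bound uses $w_j\le\omega_{jl}^{-1}w_l$ and $w_j\ls w_k+w_l$.
Since $1-\eps-\sigma>0$, Schur's test in $(j,l)$ gives
\begin{align*}
\|\cN(u,v,z)\|_{X^0}&\ls\|z\|_{X^0}\sum_ka_k,\\
\|\cN(u,v,z)\|_{X^s}&\ls\|z\|_{X^s}\sum_ka_k+\|z\|_{X^\sigma}\sum_kw_k^{s-\sigma}a_k .
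\end{align*}
Together with \eqref{pot} for $r=\sigma$ and $r=s$, this proves \eqref{tri}.\qed

\section{Failure above the critical exponent}
We prove Theorem \ref{ill} by the small dispersion method of Christ, Colliander
and Tao \cite{CCT}, combined with Baire's theorem. For generic results of this
kind, compare \cite{CG}.

\begin{proof}[Proof of Theorem \ref{ill}]
The classes of potentials increase with $\gamma$. After lowering $\gamma$, we may
therefore assume $2<2s+\gamma<3$. Take
$\widehat V(\xi)=|\xi|^{-\gamma}e^{-|\xi|^2}$, and define $p>1$ and $r>3$ by
$\frac3p=3-2s$ and $\frac3r=3-2s-\gamma$. Then $\dot H^s\subset L^{2p}$, and
$|D|^{-\gamma}:L^p\to L^r$ is bounded.

Let $A_n$ be the set of data having a solution with
$\sup_{t\ge0}\|\psi(t)\|_{\dot H^s}\le n$. It suffices to show that $A_n$ is
nowhere dense. Suppose instead that its closure contains a ball with centre $g$
and radius $\delta$. Let $f=(ce^{-|x|^2},0,0,0)$, with $c>0$ so small that
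$\|f\|_{\dot H^s}<\delta$. The dilation $S_Rh(x)=R^{3/2-s}h(Rx)$ is an isometry of
$\dot H^s$. For each $R\ge1$ choose a solution $\psi_R$, bounded by $n$, with
$\|\psi_R(0)-g-S_R^{-1}f\|_{\dot H^s}\le1/R$. Then
$u_R(t)=S_R\psi_R(R^{3-2s-\gamma}t)$ is bounded by $n$ in $\dot H^s$, satisfies
$u_R(0)\rightharpoonup f$ as $R\to\infty$, and solves
\[
-i\partial_tu_R+R^{2-2s-\gamma}\alpha\cdot Du_R=\phi_R\beta u_R,\qquad
\phi_R=|D|^{-\gamma}e^{\Delta/R^2}B(u_R,u_R).
\]

The $\phi_R$ are bounded in $L^\infty L^r$, so the $\partial_tu_R$ are bounded in
$L^\infty H^{-2}_{\rm loc}$. By the Rellich and Arzel\`a--Ascoli theorems, a
subsequence of $u_R$ converges in $L^2_{\rm loc}$, locally uniformly in $t$. The
limit $u$ satisfies $u(0)=f$ and $\|u(t)\|_{\dot H^s}\le n$. For each $t$ we have
$B(u_R,u_R)\rightharpoonup B(u,u)$ in $L^p$, and hence
$\phi_R\rightharpoonup\phi:=|D|^{-\gamma}B(u,u)$ in $L^r$. Since $2-2s-\gamma<0$,
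the limit solves $\partial_tu=i\phi\beta u$.

For almost every $x$ this is an ordinary differential equation with real $\phi$,
so it preserves the modulus of each component of $u$. Thus $u(t)=e^{it\phi_0}f$
with $\phi_0=|D|^{-\gamma}|f|^2$. The function $\phi_0$ is real analytic and not
constant, so $\nabla\phi_0\ne0$ almost everywhere. By nonstationary phase,
$u(t)\rightharpoonup0$ in $L^2$ as $t\to\infty$. The bound in $\dot H^s$ makes
this convergence strong in $L^2_{\rm loc}$, which contradicts $|u(t)|=|f|$.
\end{proof}

\section{Appendix: the endpoint \texorpdfstring{$\dot H^1$}{H1}}
Let $m=\gamma=0$, so that $Q=2B$ and $w_k=2^k$. We prove \eqref{tri} for $Z=X^1$
and $q=\frac32$; the theorem then follows as before. By Mikhlin's theorem,
convolution with $V$ is bounded on $L^p$ for $1<p<\infty$. In particular, the
nonlinearity maps $(\dot H^1)^3$ to $L^2$. The first lemma is an elementary
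substitute for the atomic bilinear estimates of \cite{C,CH}.

\begin{lem}\label{TT}
If $f\in L^2_k$ and $v$ is a $K$-step wave, then
$\|B(Uf,v)\|_{L^2L^2}\ls2^kK^{1/4}\|f\|$.
\end{lem}
\begin{proof}
Let $I_i$ be the steps of $v$, and let $T_if=\mathbf 1_{I_i}B(U\widetilde P_kf,v)$.
Lemma \ref{nullest} gives $\|T_i\|\ls2^k$. The dispersive estimate for the wave
equation, $\|U(t)\widetilde P_k^2\|_{L^1\to L^\infty}\ls2^{2k}|t|^{-1}$, and the
bound $\|F(t)\beta v(t)\|_{L^1}\le\|F(t)\|$ then give
\[
\|T_iT_j^*\|^2\ls2^{4k}\min\Big(1,\int_{I_i}\int_{I_j}\frac{dt'\,dt}{|t-t'|^2}\Big).
\]
Fix $i$ and sum over those $j$ with $|I_j|\ge|I_i|$. At most five of these
intervals come within distance $|I_i|$ of $I_i$. For the others, the double
integrals add up to at most $2$. Hence $T=\sum_iT_i$ satisfies
$\|T\|^4=\|TT^*\|^2\le\sum_{i,j}\|T_iT_j^*\|^2\ls2^{4k}K$.
\end{proof}

For $i=1,\dots,4$ let $u_i$ be a $K_i$-step wave with values in $L^2_{k_i}$, and put
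\[
\Lambda=\iint(V*B(u_1,u_2))\,B(u_3,u_4)\,dx\,dt .
\]
Let $N_1\le N_2\le N_3\le N_4$ be the numbers $2^{k_i}$ in increasing order. We may
assume $N_3\sim N_4$, since otherwise $\Lambda=0$.

\begin{lem}\label{four}
For $0<\kappa<\frac12$,
\begin{align}
|\Lambda|&\ls N_1N_2\,(N_1/N_2)^{1/6}K_1K_2K_3K_4,\label{gain}\\
|\Lambda|&\ls N_1N_2\,(N_2/N_1)^{\kappa}(N_4/2^{k_4})^{1/2}
(K_1K_2K_3)^{1/2}K_4^{1/4+\kappa}.\label{loss}
\end{align}
\end{lem}
\begin{proof}
Write $\Lambda=\iint FG$. Here $F$ is the factor $B$ that contains the wave of
frequency $N_1$, with the convolution placed on it, and $G$ is the other factor
$B$. Let $M$ be the frequency of the second wave in $F$.

\emph{Proof of \eqref{gain}.} Time splits into at most $\sum K_i$ intervals on
which all four waves are free. So it suffices to consider free waves and the
integral over one interval $I$. Lemma \ref{nullest} and Bernstein's inequality give
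$\|F\|_{L^2L^2}\ls N_1$ and $\|F\|_{L^\infty L^2}\ls N_1^{3/2}$. On the support of
$\widetilde F$ we have $|\xi|\ls M$ and $\big||\tau|-|\xi|\big|\ls N_1$. Either $F$
or a wave in $G$ has frequencies $\ls N_2$, so Lemma \ref{nullest} applies to $G$
with $R\sim N_2$. Moreover, the two frequencies in $G$ have product $\gtrsim N_2M$.

Let $d=N_1^{2/3}N_2^{1/3}$. Mollify $\mathbf 1_I$ to a function $\chi(t)$ with
Fourier support in $[-d,d]$, $|\chi|\ls1$ and
$\|\mathbf 1_I-\chi\|_{L^2}\ls d^{-1/2}$. The term $(\mathbf 1_I-\chi)F$
contributes $d^{-1/2}N_1^{3/2}N_2$. On the Fourier support of $\chi F$ we have
$\big|\tau^2-|\xi|^2\big|\ls dM$. The identity
\[
|\xi|^2-\Phi^2=\theta\theta'\,|\xi+\eta|\,|\eta|\,|\nabla_\eta\Phi|^2
\]
shows that $|\nabla_\eta\Phi|\ls(d/N_2)^{1/2}$ for the frequencies of $G$ that
interact with $\chi F$. Use this bound in place of $2$ in \eqref{CS}. Then $\chi F$
contributes $N_1N_2(d/N_2)^{1/4}$. Both contributions equal $N_1N_2(N_1/N_2)^{1/6}$.

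\emph{Proof of \eqref{loss}.} Suppose first that $F$ contains the two lowest
waves. We may replace $G$ by its smooth projection $G'$ to frequencies $\ls N_2$.
Let $K,K'$ be the numbers of steps of the waves in $G$. Interpolating Lemma
\ref{nullest} with the trivial bound in $L^\infty L^1$ gives
$\|G'\|_{L^4L^{4/3}}\ls N_2^{1/2}(KK')^{1/4}$. Estimate $F$ in $L^{4/3}L^4$ by
H\"older's inequality and \eqref{str}, with the exponents $a=1-\kappa$ and
$a=\frac12+\kappa$; a $K_i$-step wave costs $K_i^{a/2}$. Give the exponent
$1-\kappa$ to the lowest wave, unless that wave is $u_4$, in which case give it to
the other one. The resulting frequency factors are $N_1^{1-\kappa}N_2^{1+\kappa}$
and $N_1N_2(N_2/2^{k_4})^{1/2-\kappa}$ respectively, and \eqref{loss} follows.

Otherwise $N_1N_2=2^{\min(k_1,k_2)+\min(k_3,k_4)}$, and we put both factors in
$L^2L^2$. Lemma \ref{nullest} gives
$\|B(u_1,u_2)\|_{L^2L^2}\ls2^{\min(k_1,k_2)}(K_1K_2)^{1/2}$. If $k_3\le k_4$, Lemma
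\ref{TT} on each step of $u_3$ gives
$\|B(u_3,u_4)\|_{L^2L^2}\ls2^{k_3}K_3^{1/2}K_4^{1/4}$. If $k_4<k_3$, then
\eqref{str} with $a=\frac12$ bounds the same norm by
$2^{k_4}2^{(k_3-k_4)/2}(K_3K_4)^{1/4}$.
\end{proof}

\begin{proof}[Proof of \eqref{tri} for $Z=X^1$]
Take $\kappa=\frac1{100}$ and the geometric mean of \eqref{gain} and \eqref{loss}
with weights $\frac1{12}$ and $\frac{11}{12}$. For some $0<c<\frac12$, $a<\frac23$
and $b<\frac13$, we obtain
\[
|\Lambda|\ls\Gamma\,(K_1K_2K_3)^aK_4^b,\qquad
\Gamma=N_1N_2(N_1/N_2)^c(N_4/2^{k_4})^{1/2}.
\]
By the duality of $\ell^{3/2}$ and $\ell^3$, the $V^{3/2}$ norm of a Duhamel term
is controlled by testing the forcing against sums $\sum_i\mathbf 1_{I_i}Ug_i$, with
disjoint bounded intervals $I_i$ and $\sum_i\|g_i\|^3\le1$. Group the $g_i$ with
$2^{-n-1}<\|g_i\|\le2^{-n}$. Each group gives $2^{-n}$ times an $O(2^{3n})$-step
wave. Expand the three inputs by Lemma \ref{step}. All four series converge
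because $a<\frac23$ and $b<\frac13$, so
\[
\|P_{k_4}\cN(u_{k_1},v_{k_2},z_{k_3})\|_{V^q}
\ls\Gamma\,\|u_{k_1}\|_{V^q}\|v_{k_2}\|_{V^q}\|z_{k_3}\|_{V^q}.
\]

Let $l_1\le l_2\le l_3$ be $k_1,k_2,k_3$ in increasing order. Only
$l_3\ge k_4-4$ contributes. Considering $k_4\ge l_2$ and $k_4<l_2$ separately, we
see that $(N_1/N_2)(2^{k_4}/N_4)\le2^{l_1-l_2}$. Since $N_3\sim N_4$, it follows that
\[
2^{k_4-k_1-k_2-k_3}\,\Gamma\sim(N_1/N_2)^c(2^{k_4}/N_4)^{3/2}
\le2^{-c(l_2-l_1)}\,2^{k_4-l_3}.
\]
Schur's test in $(l_1,l_2)$ and in $(l_3,k_4)$ now gives \eqref{tri}.
\end{proof}

\end{document}
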